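\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\title{Solitons and black holes at arbitrary coupling in an extended Proca theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We consider a Proca field coupled to the Einstein tensor with strength $\beta$. Static solitons carrying an electric field were known in this theory only for $\beta=1/4$. We prove that they exist for every $\beta\neq0$. On the branch with a longitudinal vector component, we find the necessary and sufficient condition on the couplings for an asymptotically adS soliton with a real vector field to exist. The same condition gives a three parameter family of adS black holes. We also obtain non-stealth de Sitter solitons for $0<\beta<1/4$, and Lifshitz solitons for $\beta<0$ and $\beta>1/2$. In the massless theory we classify the asymptotically flat black holes for all $\beta>1/4$. Finally, we show that $\beta=1/3$ is a second exactly solvable coupling, for which these black holes are given by elementary functions.}

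\begin{document}
\maketitle
\flushbottom

\section{Introduction}

A massive vector field minimally coupled to General Relativity cannot dress a static, asymptotically flat black hole~\cite{Bekenstein}. Derivative interactions change this conclusion. Generalized Proca theories~\cite{Tasinato,Heisenberg} contain such interactions while keeping the field equations of second order, and they admit many hairy solutions~\cite{HKMT}. Recent work on models related to Gauss-Bonnet gravity has produced static and even rotating black holes with primary hair in closed form~\cite{CFH,Fernandes}. In the presence of a Maxwell term, however, integrating the field equations remains difficult even in spherical symmetry.

The simplest model containing both a Maxwell term and a coupling to curvature is
\begin{equation}
S[g,A]=\int d^4x\sqrt{-g}\,\Big[R-2\Lambda-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{\mu^2}{2}A^2+\beta\,G_{\mu\nu}A^\mu A^\nu\Big],
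\label{action}
\end{equation}
where $\beta\neq0$ and $\mu^2$ may have either sign. Its solutions with $F_{\mu\nu}=0$ are inherited from scalar tensor theory~\cite{Rinaldi,ACO,BC,Minamitsuji}, and they include the regular adS soliton of Anabal\'on, Cisterna and Oliva~\cite{ACO}. The genuinely vectorial solutions are those with an electric field. Chagoya, Niz and Tasinato~\cite{CNT1} found a charged stealth Schwarzschild black hole for $\beta=1/4$, which was extended in~\cite{Minamitsuji,Cisterna} (see also~\cite{Fan}).

The work closest to ours is that of Babichev, Charmousis and Hassaine~\cite{BCH}. They reduced the static problem to two master equations containing an integration constant $C_1$. For $\beta=1/4$ they solved these completely and discovered regular adS solitons. For other values of $\beta$ they obtained solutions by setting $C_1=0$, and they left open whether solitons survive when $\beta\neq1/4$ and $C_1\neq0$. In the massless theory, black holes with generic $\beta$ were studied by series expansions and numerically in~\cite{CNT2}. To our knowledge the question of solitons has remained open, and no second solvable coupling has been found.

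In this paper we answer that question. Although we cannot integrate the master equations for generic $\beta$, they have monotonicity properties which control their solutions at all radii, without any small parameter. With $\Lambda_{\rm eff}=-\mu^2/2\beta$, our main result is the following.

\medskip
\noindent\emph{Let $\Lambda_{\rm eff}<0$. On the branch of solutions studied in~\cite{BCH}, a spherical, asymptotically adS soliton with a real vector field exists if and only if}
\begin{equation}
\beta>0,\quad \Lambda\le\Lambda_{\rm eff}\qquad\text{or}\qquad \beta<0,\quad \Lambda_{\rm eff}\le\Lambda<-\Lambda_{\rm eff}.
\label{main}
\end{equation}
\emph{Whenever (\ref{main}) holds there is a one parameter family of such solitons and a three parameter family of adS black holes, all with a nonzero electric field.}
\medskip

The reality of the vector field is an essential part of this statement. Its radial component is given by a square root, and we will see that some of the known regular metrics require an imaginary one.

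The next section puts the field equations in first order form. In section~\ref{sec:general} we prove the above result, and we also construct de Sitter and Lifshitz solitons. Section~\ref{sec:flat} deals with the massless theory, where we classify the black holes for $\beta>1/4$ and integrate the equations for $\beta=1/3$. We conclude in section~\ref{sec:concl}. The local analysis at the centre and at infinity is in the appendix.

\section{Theory and field equations}

We write a static, spherically symmetric configuration as
\begin{equation}
ds^2=-h\,dt^2+\frac{N^2}{h}\,dr^2+r^2d\Omega^2,\qquad A=a\,dt+\chi\,dr,
\label{ansatz}
\end{equation}
where all functions depend on $r$ and $N>0$. It is convenient to set
\begin{equation}
b=4\beta,\qquad \lambda=\frac{\mu^2}{2\beta}=-\Lambda_{\rm eff},\qquad \omega=\frac{\lambda-\Lambda}{2},\qquad P=1+\lambda r^2,\qquad W=1+\omega r^2,
\end{equation}
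and to trade $\chi$ for the norm of the vector, through\footnote{In generalized Proca notation $z=G_4-2XG_{4,X}$. On cosmological backgrounds this combination multiplies the kinetic term of the graviton~\cite{DeFelice}, so $z>0$ is the natural sign.}
\begin{equation}
z=1+\frac{\beta}{2}A^2 .
\end{equation}
For the metric (\ref{ansatz}) one has $r^2G^r{}_r=(rh)'/N^2-1$ and $G^t{}_t-G^r{}_r=-2hN'/(rN^3)$. Up to a total derivative, the action then reduces to the Lagrangian
\begin{equation}
L=2N(1-\Lambda r^2)+\frac{2(rh)'}{N}+\frac{r^2a'^2+b\,(ra^2)'}{2N}+\beta A^2\Big[\frac{(rh)'}{N}-NP\Big].
\end{equation}
The equation for $\chi$ says that either $\chi$ or the last bracket vanishes. As in~\cite{BCH}, we work throughout on the \emph{longitudinal branch}, where the bracket vanishes identically. We may then vary $A^2$, $h$, $a$ and $N$ independently, which gives
\begin{align}
(rh)'&=N^2P,\qquad z=cN,\label{eqh}\\
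\Big(\frac{r^2a'}{N}\Big)'&=b\,\frac{raN'}{N^2},\label{eqa}\\
r^2a'^2+b\,(ra^2)'&=8N^2(W-zP).\label{eqN}
\end{align}
The $tr$ Einstein equation is proportional to the equation for $\chi$, and the angular one follows from the Bianchi identity.

Equations (\ref{eqa}) and (\ref{eqN}) are the master equations of~\cite{BCH}, with $k=2\beta N^2P^2$ and with the constant $c$ proportional to $C_1$. The second relation in (\ref{eqh}) gives this constant a meaning. In particular, $C_1=0$ is the sector in which $z$ vanishes identically.

The radial component of the vector is
\begin{equation}
\chi=\pm\frac{N\sqrt D}{h},\qquad D=a^2+hA^2=a^2-\frac8b(1-z)h,
\label{D}
\end{equation}
so a solution is real only where $D\ge0$. The pole of $\chi$ at a horizon is a coordinate effect~\cite{BC,HKMT}. Indeed, for $a>0$, the upper sign and $dv=dt+N\,dr/h$,
\begin{equation}
ds^2=-h\,dv^2+2N\,dv\,dr+r^2d\Omega^2,\qquad A=a\,dv+\frac{NA^2}{a+\sqrt D}\,dr .
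\label{EF}
\end{equation}
The lower sign gives the same regularity in the retarded chart.

To obtain a first order system we introduce
\begin{equation}
\alpha=\frac aN,\qquad E=\frac{a'}{N},\qquad p=rE+b\alpha,\qquad \sigma=\frac{N'}{rN},
\end{equation}
where $E$ is the electric field. Equation (\ref{eqa}) can be written in either of the two forms
\begin{equation}
(r^2E)'=b\,r^2\alpha\sigma,\qquad p'=(b-1)E.
\label{gauss}
\end{equation}
For a given $N$, the second form is a linear system,
\begin{equation}
r\frac{d}{dr}\begin{pmatrix}a\\ p\end{pmatrix}=\begin{pmatrix}-b&N\\ -b(b-1)/N&\;b-1\end{pmatrix}\begin{pmatrix}a\\ p\end{pmatrix}.
\label{linear}
\end{equation}
Equation (\ref{eqN}) becomes the constraint
\begin{equation}
r^2E^2+2b\,r\alpha E+b\alpha^2=p^2-b(b-1)\alpha^2=8(W-zP).
\label{constraint}
\end{equation}
Using $\alpha'=E-r\alpha\sigma$ and $z'=rz\sigma$, we find that the constraint propagates in $r$ if and only if
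\begin{equation}
\Delta\,\sigma=S,\qquad \Delta=4zP+b(b-1)\alpha^2,\qquad S=8(\omega-\lambda z)-(b-1)E^2 .
\label{sigma}
\end{equation}
Thus, for $r>0$ and $\Delta\neq0$, we have an analytic system for $(a,N,E)$. We will repeatedly use the following continuation criterion. If, on a bounded interval, $N$ stays between two positive constants and $\Delta$ stays away from zero, then the solution extends beyond that interval. This is because (\ref{linear}) keeps $a$ and $p$ bounded.

Two identities will do most of the work. The first follows from (\ref{gauss}) and (\ref{sigma}), and the second from (\ref{eqh}) and (\ref{eqN}):
\begin{align}
S'&=\frac{4(b-1)E^2}{r}-\frac{8\lambda rz+2b(b-1)\alpha E}{\Delta}\;S,\label{Sid}\\
(b\,rD)'&=8(\omega-\lambda)\,r^2N^2-r^2a'^2+8\,rh\,z'.\label{Did}
\end{align}
Equation (\ref{Sid}) is linear in $S$, with a source of fixed sign. Hence, as long as $\Delta\neq0$, a function $S$ that has the sign of $b-1$ keeps it as $r$ increases. For $b=1$ either sign is kept.

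By a \emph{soliton} we mean a real solution which is analytic for all $r\ge0$ and has a regular centre. The latter means that $a$ and $N$ are even in $r$ and that $h$ has no $1/r$ term. Denoting initial values by a subscript $0$, we have at the centre
\begin{equation}
E_0=0,\qquad z_0=1-\frac{\beta}{2}\alpha_0^2,\qquad A^2(0)=-\alpha_0^2 .
\label{centre}
\end{equation}
Since $N_0$ only normalizes $t$, there is a single parameter $\alpha_0$, which we take to be non-negative using $A\to-A$. We show in the appendix that each $\alpha_0$ with $\Delta_0\neq0$ determines a unique local solution. Its vector field is real and analytic at the centre if
\begin{equation}
b\,(\omega-\lambda+z_0\sigma_0)>0.
\label{centrereal}
\end{equation}

A solution is asymptotically adS, flat or de Sitter, according to the sign of $\lambda$, if $N$ tends to a positive constant $N_\infty$. We also show in the appendix that this forces $\omega=\lambda z_\infty$ and $a=O(r^\epsilon)$ for every $\epsilon>0$. For $\lambda\neq0$ the asymptotic value of $z$ is therefore fixed by the theory to be
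\begin{equation}
z_*=\frac{\omega}{\lambda}=\frac12\Big(1+\frac{\Lambda}{\Lambda_{\rm eff}}\Big).
\end{equation}
If moreover $c\neq0$, then in the normalization $N_\infty=1$,
\begin{equation}
a=a_\infty+\frac Qr+O(r^{-2}),\qquad h=\frac{\lambda r^2}{3}+\frac{2-z_*-\beta a_\infty^2}{z_*}-\frac{2M}{r}+O(r^{-2}).
\label{asym}
\end{equation}

\section{Solutions for arbitrary $\beta$ and $C_1$}\label{sec:general}

We begin with $\lambda>0$. In terms of $z_*$, the condition (\ref{main}) reads
\begin{equation}
z_*>0,\qquad b\,(z_*-1)\ge0 .
\label{cond}
\end{equation}
Let us first see that it is necessary for an adS soliton. At large $r$ we have $h\sim r^2$ and $a=O(r^\epsilon)$. Hence $D\ge0$ requires the limit of $A^2$, which is $8(z_*-1)/b$, to be non-negative. For $b>0$ this already implies $z_*>0$. For $b<0$, equation (\ref{centre}) gives $z_0\ge1$. Then $c>0$, and again $z_*=cN_\infty>0$.

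The same argument applies to adS black holes with $z>0$. It also shows that the adS black holes of~\cite{BCH} with $C_1=0$ and $\beta>1/4$, for which $A^2=-2/\beta$, have an imaginary $\chi$ at large $r$.

In the next three subsections we assume (\ref{cond}) and show that it is sufficient.

\subsection{Global existence of the adS solutions}\label{ssec:global}

Solitons and black holes can be treated together. We start the integration at a radius $r_0\ge0$ and take
\begin{equation}
h=\frac1r\int_{r_0}^rN^2P\,dr,
\end{equation}
so that $r_0$ is either the centre or a non-degenerate horizon. We choose $\alpha_0>0$ and $E_0\ge0$, with $E_0=0$ if $r_0=0$. The constraint (\ref{constraint}) then determines $z_0$. We require $z_0>0$ and
\begin{equation}
\begin{cases}
b\,S_0>0 &\text{if } b<0 \text{ or } b\ge1,\\
4b\,z_0P_0>(1-b)\,p_0^2 &\text{if } 0<b<1.
\end{cases}
\label{data}
\end{equation}
We claim that \emph{the solution with these data exists for all $r\ge r_0$ and is asymptotically adS. Moreover, $b\sigma>0$ and $E>0$ for $r>r_0$.}

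Note first that, by (\ref{gauss}), $r^2E$ increases as long as $b\sigma>0$ and $a>0$. On any interval starting at $r_0$ where $b\sigma>0$, we therefore have $E>0$ and $a$ increasing.

Suppose that $b<0$ or $b\ge1$. Then $\Delta\ge4zP>0$, and (\ref{Sid}) preserves the inequality $bS>0$. It follows that $b\sigma>0$, and also that
\begin{equation}
8\lambda b\,(z_*-z)=bS+b(b-1)E^2>0 .
\end{equation}
Thus $z$ moves monotonically towards $z_*$ and cannot cross it.

Suppose now that $0<b<1$, so that $\Delta$ could a priori vanish. When $\alpha>0$ and $E\ge0$, the left hand side of (\ref{constraint}) is positive, and so
\begin{equation}
z<\frac WP\le z_* .
\label{zbound}
\end{equation}
This holds in particular at $r_0$. We also have $\Delta_0>0$, by (\ref{data}) and $b\alpha_0\le p_0$. Consider any interval starting at $r_0$ on which $\Delta>0$ and $z<z_*$. There $S>0$, so $z$ increases and $E\geq0$. By (\ref{gauss}), $p$ decreases, which gives $b\alpha\le p\le p_0$ and
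\begin{equation}
\Delta\ge4z_0P_0-\frac{1-b}{b}\,p_0^2>0 .
\end{equation}
This bound and (\ref{zbound}) both hold at the end point of the interval. Hence neither $\Delta>0$ nor $z<z_*$ can ever fail.

In both cases $z$ is monotonic and lies between the positive numbers $z_0$ and $z_*$, while $\Delta$ stays away from zero. The continuation criterion gives a global solution, and $N=z/c$ has a positive limit. This proves the claim. Since $N$ is not constant we have $G^t{}_t\neq G^r{}_r$, so none of these solutions is stealth.

\subsection{Reality of the vector field}\label{ssec:real}

Let $w=ra'/a\ge0$ and $\zeta=b\,z_0/(b+w_0)$, so that $\zeta=z_0$ for a soliton. We will show that \emph{the above solutions have $D>0$ for all $r>r_0$ in each of the following cases:}
\begin{equation}
\text{(i)}\;\; b<0,\qquad \text{(ii)}\;\; b>2,\;\; z_*\ge\frac{b-1}{b-2},\qquad \text{(iii)}\;\; b>0,\;\; \zeta\ge\sqrt b\,(1-\zeta).
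\label{real}
\end{equation}
In all cases $rD=r_0a_0^2\ge0$ at $r=r_0$.

In case (i) we have $\omega\le\lambda$ and $z'<0$. No term on the right hand side of (\ref{Did}) is then positive, and $rD$ strictly increases.

In case (ii), $S>0$ gives $E^2<8\omega/(b-1)\le8(\omega-\lambda)$. The first term in (\ref{Did}) dominates the second, while the third is non-negative. Again $rD$ strictly increases.

Case (iii) needs more care, because the electric term in (\ref{Did}) has the wrong sign. Where $z\ge1$ we have $D\ge a^2>0$. Since $z$ increases, it remains to consider an initial interval on which $z<1$. There we define
\begin{equation}
{\cal K}=b\,rD-r^3a'^2=ra^2(b-w^2)-8(1-z)\,rh .
\label{K}
\end{equation}
Equation (\ref{eqa}) implies
\begin{equation}
(r^3a'^2)'=-r^2a'^2+2ra^2\,w(b+w)\,\frac{z'}{z}.
\end{equation}
When we subtract this from (\ref{Did}), the terms $r^2a'^2$ cancel. Eliminating $rh$ with (\ref{K}), we obtain
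\begin{equation}
\Big(\frac{{\cal K}}{1-z}\Big)'=\frac{8(\omega-\lambda)r^2N^2}{1-z}+\frac{ra^2z'}{z(1-z)^2}\,H,\qquad H=z(b-w^2)-2(1-z)\,w(b+w).
\label{Kid}
\end{equation}
To bound $w$, observe that $(b+w)/N=p/a$ and that, by (\ref{gauss}),
\begin{equation}
\Big(\frac pa\Big)'=-\frac{NE}{a^2}\,(\alpha+rE)\le0 .
\end{equation}
Therefore $w\le b(z-\zeta)/\zeta$. As $H$ is a decreasing function of $w\ge0$, inserting this bound gives
\begin{equation}
H\ge\frac{bz}{\zeta^2}\Big[\zeta^2-b(1-\zeta)^2+b(1-z)^2\Big]>0 .
\end{equation}
The same bound gives $w_0<b(1-\zeta)/\zeta\le\sqrt b$, so that ${\cal K}(r_0)\ge0$. By (\ref{Kid}), ${\cal K}$ is then positive on the rest of the interval, and so is $D$.

\subsection{The adS solitons and black holes}

Let us set $r_0=0$. For $\alpha_0=0$ we get $a\equiv0$ and $z=W/P$, which is the scalar tensor soliton of~\cite{ACO}, or pure adS if $z_*=1$. For $\alpha_0>0$, the requirements $z_0>0$ and (\ref{data}) become
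\begin{equation}
\begin{cases}
\alpha_0 \text{ arbitrary} &\text{for } \beta<0,\\
\beta\alpha_0^2<2/(3-8\beta) &\text{for } 0<\beta<1/4,\\
\beta\alpha_0^2<2 &\text{for } \beta\ge1/4 .
\end{cases}
\label{range}
\end{equation}
Each such $\alpha_0$ gives a globally regular, asymptotically adS metric. The condition (\ref{centrereal}) holds, because $b(\omega-\lambda)\ge0$ and $b\sigma_0>0$.

The range (\ref{range}) is optimal. Indeed $z$ has a fixed sign and tends to $z_*>0$, so $z_0>0$ is necessary, and this settles $\beta\ge1/4$. For $0<b<1$ we have
\begin{equation}
\Delta_0=4(3-2b)(z_0-z_c),\qquad z_c=\frac{2(1-b)}{3-2b},
\label{zc}
\end{equation}
and (\ref{range}) means $z_0>z_c$. Suppose instead that $0<z_0\le z_c$. Then $S_0>0$, so (\ref{sigma}) requires $\Delta_0<0$ and $\sigma_0<0$. As long as $z<z_*$ we have $\Delta\sigma=S>0$, so $\sigma$ cannot vanish. Hence $z$ decreases for ever and cannot tend to $z_*$.

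By (\ref{real}), the vector field is real for all $\alpha_0$ when $\beta<0$. When $\beta>0$ it is real at least for those $\alpha_0$ in (\ref{range}) which obey
\begin{equation}
\beta\alpha_0^2\le\frac{2}{1+2\sqrt\beta}.
\label{realsol}
\end{equation}
We thus have a one parameter family of solitons for every choice of couplings satisfying (\ref{cond}).

The bound (\ref{realsol}) follows from (\ref{range}) when $2b+\sqrt b\le2$. Consequently (\ref{range}) is the \emph{complete list} of electric adS solitons for all nonzero
\begin{equation}
\beta\le\frac{9-\sqrt{17}}{32}\simeq0.152,
\end{equation}
and also in case (ii) of (\ref{real}).

For the other couplings we do not claim that (\ref{realsol}) is optimal, but some restriction can be needed. Take the solitons of~\cite{BCH}, for which $b=1$ and $z_0=1-Q_2^2/4$ in terms of the charge $Q_2$ used there. With $c=1$ they are given by $z=(z_0+\omega r^2)/P$, $a=\alpha_0\langle z\rangle$ and $h=\langle z^2P\rangle$, where brackets denote the mean over $[0,r]$. At $r=s\sqrt{z_0}$, with $s$ fixed and $z_0$ small,
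\begin{equation}
D=8(1-z_0)\langle z\rangle^2-8(1-z)\langle z^2P\rangle=-\frac{32}{45}\,\omega^2s^4z_0^2+O(z_0^3).
\end{equation}
So when $Q_2^2$ is close enough to $4$, these regular metrics are not supported by a real vector.

We now turn to black holes, $r_0>0$. Taking first $E_0=0$, we have
\begin{equation}
\zeta=z_0=\frac{W_0-\beta\alpha_0^2/2}{P_0},\qquad S_0=\frac{8\lambda}{P_0}\Big(z_*-1+\frac\beta2\alpha_0^2\Big).
\end{equation}
For $b<0$, the conditions $z_0>0$ and (\ref{data}) hold for any $\alpha_0>0$. For $b>0$, $z_0$ tends to $W_0/P_0\ge1$ as $\alpha_0\to0$. Hence (\ref{data}) and case (iii) of (\ref{real}) hold as strict inequalities for small $\alpha_0$. By continuity they still hold for small $E_0>0$.

For every horizon radius we therefore have an open set of data $(\alpha_0,E_0)$ giving adS black holes. They are real on and outside the horizon, and regular across it by (\ref{EF}). This completes the proof of the result stated in the introduction.

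\subsection{De Sitter solitons for $0<\beta<1/4$}

Let now $\lambda<0$ and $z>0$. The function $P$ vanishes at a finite radius, and for $\beta=1/4$ this produces a pole in $z=(z_0+\omega r^2)/P$ unless the solution is stealth. For $0<b<1$ the second term in $\Delta$ can prevent this. We will show that \emph{there is a non-stealth, asymptotically de Sitter soliton whenever}
\begin{equation}
0<\beta<\frac14,\qquad 0<z_0<z_*<z_c,\qquad 4(z_*-z_0)<z_c-z_* ,
\label{dS}
\end{equation}
with $z_c$ as in (\ref{zc}). In terms of the couplings, $0<z_*<z_c$ means
\begin{equation}
-1<\frac{\Lambda}{\Lambda_{\rm eff}}<\frac{1-8\beta}{3-8\beta}.
\end{equation}

Put $\xi=|\lambda|r^2=1-P$ and $\delta=z_*-z$. At the centre, $\Delta$ and $S=(1-b)E^2-8|\lambda|\delta$ are both negative. As long as $\Delta<0$, the identity (\ref{Sid}) keeps $S<0$. Then $z$ and $a$ increase, and
\begin{equation}
0\le(1-b)E^2<8|\lambda|\delta .
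\label{EdS}
\end{equation}
In particular $z_0\le z<z_*$, so the solution can only end at a radius where $\Delta\to0$.

All the fields have limits at such a radius, and there $4zP=b(1-b)\alpha^2>0$. We multiply (\ref{constraint}) by $(1-b)/4$, and use (\ref{EdS}) together with $W-zP=(1-z)P+(1-z_*)\xi$. With $\gamma=(1-b)(1-z_*)$, the result is
\begin{equation}
(3-2b)(z_c-z)\,P+2(\gamma-\delta)\,\xi\le2\sqrt{2b\,z\,\delta\,P\xi}\,.
\label{fold}
\end{equation}
On the other hand $z_c-z_*=(2\gamma-z_*)/(3-2b)$, so (\ref{dS}) implies $z<2\gamma$ and $\delta<\gamma/2$. The left hand side of (\ref{fold}) is therefore larger than
\begin{equation}
4\delta P+\frac{z\xi}{2}\ge2\sqrt{2z\,\delta\,P\xi}\,,
\end{equation}
which is a contradiction since $b<1$. The solution is thus global and $N$ converges. By (\ref{eqh}), $h$ has a single simple zero, which is the cosmological horizon.

It remains to check reality. We have $\omega-\lambda=|\lambda|(1-z_*)>0$ and $\sigma_0>0$, so (\ref{centrereal}) holds. Since $\delta<\gamma$, equation (\ref{EdS}) gives $E^2<8(\omega-\lambda)$. Hence (\ref{Did}) shows that $D>0$ up to the horizon. Beyond it, $h$ and $A^2$ are both negative and $D>a^2$. The solution is regular in the whole retarded chart.

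Replacing $h$ by $h-2m/r$, with $m>0$ small, adds a black hole horizon and only increases $D$. We therefore also obtain real, non-stealth de Sitter black holes. Their vector field is regular on the horizons covered by the advanced or the retarded chart, according to the sign of $\chi$.

\subsection{Lifshitz solitons}

We return to $\lambda>0$. Planar Lifshitz black holes with dynamical exponent
\begin{equation}
n=\frac{2\beta}{2\beta-1}=\frac{b}{b-2}
\end{equation}
were found in~\cite{BCH}. We now show that \emph{there are spherical solitons with $h\propto r^{2n}$ and $g^{rr}\simeq\lambda r^2/(2n+1)$ at large $r$} in the two cases
\begin{equation}
\text{(a)}\;\; b<0,\;\; z_*<0,\;\; \alpha_0>0,\qquad\qquad \text{(b)}\;\; b>2,\;\; z_*\ge\frac{b-1}{b-2},\;\; c=0 .
\end{equation}
Between them, these cases cover every positive exponent $n\neq1$.

As in subsection~\ref{ssec:global}, we have $\Delta>0$, $bS>0$, $b\sigma>0$ and $E>0$. With $B=w^2+2bw+b$, the field equations give
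\begin{equation}
\alpha^2B=8(W-zP),\qquad rw'=-w(1+w)+(b+w)\,r^2\sigma,
\label{weq}
\end{equation}
\begin{equation}
r^2\sigma=\frac{B-(b-1)w^2-8(1-z)/\alpha^2}{b(b-1)+4zP/\alpha^2}.
\label{nu}
\end{equation}
In case (a), $w'<0$ at $w=-b$, so $0\le w<-b$. In case (b), $w'<0$ at $w=n$, so $0\le w<n$. On these ranges $B$ has the sign of $b$, and it is bounded away from zero and infinity. Hence $\alpha^2$ is comparable to $|W-zP|$.

On a bounded interval, $\alpha$ is then bounded above, and so is $a$ because $w$ is bounded. Also $a\ge a_0$. Finally, $\alpha$ is bounded below, since $N\le N_0$ in case (a) and $W\ge1$ in case (b). Thus $N=a/\alpha$ stays between positive constants, and the solution is global.

In case (a), $z$ decreases to zero, because a positive limit would have to equal $z_*<0$. In both cases $\alpha^2$ therefore grows like $r^2$, and (\ref{weq}) and (\ref{nu}) combine into
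\begin{equation}
rw'=\frac{(2-b)B}{b(b-1)}\,(w-n)+O(z+r^{-2}).
\end{equation}
The coefficient of $w-n$ is negative and bounded away from zero. It follows that $w\to n$ and $r^2\sigma\to n-1$. In case (a) this makes $z$ decay as a power of $r$. The error term, and with it $r^2\sigma-(n-1)$, therefore decays as a power in both cases. We conclude that $N\propto r^{n-1}$ asymptotically, and (\ref{eqh}) gives the announced behaviour of the metric.

The condition (\ref{centrereal}) holds in both cases. The arguments given for cases (i) and (ii) of (\ref{real}) apply unchanged, so the vector field is real everywhere.

\section{The asymptotically flat solutions}\label{sec:flat}

For $\mu=0$, asymptotic flatness requires $\omega=0$, that is $\Lambda=0$. Then $P=W=1$ and $S=(1-b)E^2$. We assume $z>0$ in this section.

Here \emph{the only soliton is flat space with constant $a$.} If $\Delta_0\neq0$, this follows from uniqueness at the centre. If $\Delta_0=0$, which requires $0<b<1$, suppose that $N=N_0(1+\nu r^j+\dots)$ with $\nu\neq0$ and $j\ge2$. To leading order, (\ref{gauss}) gives
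\begin{equation}
E=\frac{b\alpha_0\,\nu j}{j+1}\,r^{j-1},\qquad \Delta=b(1-b)\alpha_0^2\Big(3-\frac{2b}{j+1}\Big)\nu r^j .
\end{equation}
Equation (\ref{sigma}) then demands $b(3j+2)=3(j+1)^2$, which is impossible for $b<1$. Hence $N$ is constant, and so is $a$.

\subsection{The black holes for $\beta>1/4$}\label{ssec:flatbh}

We consider solutions with a finite potential and a finite charge, so that $N\to1$, $a\to a_\infty$ and $q\equiv r^2E\to-Q$. In the variable $s=1/r$ the equations are
\begin{equation}
\frac{da}{ds}=-Nq,\qquad \frac{dN}{ds}=\frac{(b-1)\,sNq^2}{\Delta},\qquad \frac{dq}{ds}=\frac{b(b-1)\,\alpha q^2}{\Delta},
\label{sinf}
\end{equation}
and the constraint fixes $c=z_\infty=1-\beta a_\infty^2/2$. For $b>1$ we have $\Delta>0$. Each pair $(a_\infty,Q)$ with $\beta a_\infty^2<2$ thus gives a unique solution, analytic at $s=0$. The case $Q=0$ is the stealth solution of~\cite{BC}, and we take $Q\neq0$. Then $q$ never vanishes and $z'<0$.

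This solution extends to all $r>0$. Indeed, (\ref{constraint}) gives $p^2\le8+b(b-1)\alpha^2$, so $r^2E^2=(p-b\alpha)^2$ is at most a constant times $1+\alpha^2$. Since $\Delta\ge4z_\infty+b(b-1)\alpha^2$, the quantity $|rN'/N|=(b-1)r^2E^2/\Delta$ is uniformly bounded. The continuation criterion then applies.

The metric function requires no further integration:
\begin{equation}
h=N^2+\frac{(b-1)\,r\,aa'}{2z}-\frac{2m}{r}.
\label{hflat}
\end{equation}
To check this, note that $r^2aa'/z=qa/c$. Equation (\ref{gauss}) then gives $(rh)'=N^2+r^2N^2(\Delta\sigma-S)/2z=N^2$, as required. At large $r$,
\begin{equation}
h=1-\frac{2M}{r}+\frac{(1-b)\,Q^2}{\Delta_\infty r^2}+\dots,\qquad M=m+\frac{(b-1)\,a_\infty Q}{4z_\infty},
\label{Mflat}
\end{equation}
in agreement with the expansion of~\cite{CNT2}. Since $rh$ increases, there is at most one horizon. By the choice of $m$ it can be placed at any radius $r_h>0$.

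Outside the horizon, (\ref{Did}) shows that $rD$ strictly decreases. Its limit at infinity is $2a_\infty(Q+Ma_\infty)$. We conclude that \emph{for $\beta>1/4$, the charged asymptotically flat black holes with $z>0$ and a real exterior are exactly those labelled by $(r_h,a_\infty,Q)$ with}
\begin{equation}
\beta a_\infty^2<2,\qquad a_\infty\,(Q+Ma_\infty)\ge0 .
\label{flatreal}
\end{equation}
The second inequality was found in~\cite{CNT2} as a necessary condition at infinity. We see that it is also sufficient. It holds for all large enough $r_h$, because $M$ grows like $r_h/2$. It implies $a(r_h)^2=D(r_h)>0$, so the horizon is regular by (\ref{EF}).

\subsection{The general solution for $3\beta=1$}

For $b=4/3$ the above solutions can be found explicitly. The key is to use as radial coordinate
\begin{equation}
u=\frac{1}{\sqrt8}\Big(rE+\frac23\alpha\Big).
\label{u}
\end{equation}
The constraint factorizes as $\sqrt8\,u\,(rE+2\alpha)=8(1-z)$. This can be rewritten in either of the forms
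\begin{equation}
u\,rE=\sqrt2\,(3u^2-1+z),\qquad \Delta+\frac23\,r\alpha E=4(1-u^2).
\label{ucon}
\end{equation}
From (\ref{gauss}) we get $\sqrt8\,u'=(2r\alpha\sigma-E)/3$. Using $E^2=-3\Delta\sigma$ and the second relation in (\ref{ucon}), this becomes
\begin{equation}
u'=\sqrt2\,(1-u^2)\,\frac{\sigma}{E}=-\frac{\sqrt2\,(1-u^2)E}{3\Delta}.
\label{uprime}
\end{equation}
At infinity $u_\infty=a_\infty/(3\sqrt2)$, so $u_\infty^2<1/3$. By (\ref{uprime}), $|u|<1$ everywhere and $u$ is strictly monotonic, so it is a good coordinate.

Let $Z=1/z$, and denote $u$ derivatives by a subscript. Dividing $z'/z=r\sigma$ by (\ref{uprime}), and then using (\ref{u}), we find
\begin{equation}
rE=-\sqrt2\,(1-u^2)\frac{Z_u}{Z},\qquad \alpha=\frac{3}{\sqrt2}\Big[2u+(1-u^2)\frac{Z_u}{Z}\Big].
\label{Ealpha}
\end{equation}
The first relation in (\ref{ucon}) is now a \emph{linear} equation,
\begin{equation}
u(1-u^2)\,Z_u=(1-3u^2)\,Z-1,
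\label{Zeq}
\end{equation}
whose smooth solutions are
\begin{equation}
Z(u)=1-\frac32u^2+u(1-u^2)\Big(C-\frac32\,{\rm artanh}\,u\Big).
\label{Z}
\end{equation}
The areal radius can also be obtained in closed form. By (\ref{gauss}) and (\ref{Ealpha}),
\begin{equation}
\frac{d\ln|q|}{du}=\frac{4\alpha}{3rE}\,\frac{d\ln z}{du}=\frac{4u}{1-u^2}+\frac{2Z_u}{Z},
\end{equation}
so $q=-\sqrt2\,\ell\,Z^2/(1-u^2)^2$ for some constant $\ell$. Since $r=q/(rE)$, and with the help of (\ref{hflat}), we arrive at
\begin{equation}
\begin{split}
r&=\frac{\ell\,Z^3}{(1-u^2)^3\,Z_u},\qquad N=\frac{Z_\infty}{Z},\qquad a=\frac{3Z_\infty}{\sqrt2\,Z^2}\Big[2uZ+(1-u^2)Z_u\Big],\\[4pt]
h&=\frac{Z_\infty^2}{Z^2}\left\{1-\frac{(1-u^2)Z_u}{2Z}\Big[2uZ+(1-u^2)Z_u\Big]\right\}-\frac{2m}{r}.
\end{split}
\label{exact}
\end{equation}
The radial component $\chi$ follows from (\ref{D}), with $A^2=6(1/Z-1)$.

Let us describe the range of $u$. Differentiating (\ref{Zeq}) gives $(1-u^2)Z_{uu}=-6Z$, while $Z(0)=1$ and $Z(\pm1)=-1/2$. Hence $Z$ is positive and concave between two zeros on either side of $u=0$, and it has a single maximum there. The maximum is spatial infinity, $u=u_\infty$. The two zeros correspond to $r=0$, where $A^2$ diverges. The sign of $\ell$ selects the side of the maximum on which $r>0$.

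The constants are related to the asymptotic data by
\begin{equation}
C=\frac32\,{\rm artanh}\,u_\infty+\frac{9u_\infty}{2(1-3u_\infty^2)},\qquad Z_\infty=\frac{1}{1-3u_\infty^2},\qquad Q=\frac{\sqrt2\,\ell\,Z_\infty^2}{(1-u_\infty^2)^2},
\end{equation}
and by (\ref{Mflat}). The first relation is a bijection from $u_\infty^2<1/3$ onto all real $C$. So every $(C,\ell,m)$ with $\ell\neq0$ gives a solution, and (\ref{exact}) contains all the charged solutions of subsection~\ref{ssec:flatbh} for $\beta=1/3$. Those with a horizon are real black holes precisely when (\ref{flatreal}) holds. In contrast with the case $\beta=1/4$, the charge is visible in the geometry,
\begin{equation}
h=1-\frac{2M}{r}-\frac{3Q^2}{2(18-a_\infty^2)\,r^2}+O(r^{-3}),
\end{equation}
and it enters with the sign opposite to that of Reissner-Nordstr\"om.

\section{Conclusions}\label{sec:concl}

We have shown that the solitons of the theory (\ref{action}) do not depend on the tuning $\beta=1/4$. On the longitudinal branch, real adS solitons exist exactly in the region (\ref{main}) of the couplings, where they are accompanied by three parameter families of black holes. Moving away from $\beta=1/4$ also brings new types of solution, namely non-stealth de Sitter solitons for $0<\beta<1/4$ and Lifshitz solitons for $\beta<0$ and $\beta>1/2$. In the massless theory we classified the asymptotically flat black holes for $\beta>1/4$, and we gave them in closed form for $\beta=1/3$.

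Some points remain open. For $\beta>(9-\sqrt{17})/32$, outside case (ii) of (\ref{real}), we know all the regular adS metrics but have only a sufficient bound on $\alpha_0$ for the vector to be real. Our adS black holes form an open family, which need not be exhaustive. For $\beta<0$ or $\beta>1/4$, a de Sitter soliton with $z>0$ would have to cross the singular surface $\Delta=0$, and we have not decided whether a non-stealth one can do so.

We have also not studied stability. Odd parity instabilities near the horizon have been reported for black holes with a longitudinal component, including the charged stealth solution~\cite{Kase}. The solitons found here for $\Lambda_{\rm eff}<0$ have no horizon, so they call for a separate analysis.

\appendix
\section{Behaviour at the centre and at infinity}

Let $\Delta_0\neq0$ at $r=0$. Then $\sigma=S/\Delta$ is an analytic function of $(r^2,a,N,E)$ near the central data. For a solution with a regular centre, (\ref{gauss}) and (\ref{sigma}) are equivalent to
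\begin{equation}
\begin{split}
a&=a_0+r\int_0^1(NE)(tr)\,dt,\qquad N=N_0+r^2\int_0^1t\,(N\sigma)(tr)\,dt,\\
E&=b\,r\int_0^1t^2\,(\alpha\sigma)(tr)\,dt .
\end{split}
\end{equation}
Every integral is multiplied by a positive power of $r$. On a small disc in the complex $r$ plane, these equations therefore define a contraction on holomorphic functions close to the data, and they have a unique solution. The constraint holds at $r=0$ by (\ref{centre}), and hence everywhere.

By uniqueness and the symmetry $(r,E)\to(-r,-E)$, the functions $a$ and $N$ are even. So is $h=\int_0^1(N^2P)(tr)\,dt$, and $h(0)=N_0^2$. The metric is thus analytic in Cartesian coordinates. Integrating (\ref{Did}), we get
\begin{equation}
D=\frac{8N_0^2}{3b}\,(\omega-\lambda+z_0\sigma_0)\,r^2+O(r^4).
\end{equation}
Under the condition (\ref{centrereal}), $\chi$ is therefore a real, odd and analytic function, and the one-form $A$ is analytic at the centre.

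Suppose next that $N\to N_\infty>0$ as $r\to\infty$, and normalize $N_\infty=1$. The matrix in (\ref{linear}) tends to a constant matrix with eigenvalues $0$ and $-1$, and with eigenvectors $(1,b)$ and $(1,b-1)$. Working in this basis, Gronwall's inequality gives $a,p=O(r^\epsilon)$ for every $\epsilon>0$. The constraint then implies $W-zP=O(r^{2\epsilon})$, and so $\omega=\lambda z_\infty$.

If $\lambda\neq0$ and $c\neq0$, the constraint also gives $N-1=O(r^{-2+2\epsilon})$. This is integrable with respect to $dr/r$, so $a$ and $p$ are bounded. Using the constraint again, $N-1=O(r^{-2})$. Integrating (\ref{linear}) in the eigenbasis then yields
\begin{equation}
a=a_\infty+\frac Qr+O(r^{-2}),\qquad p=b\,a_\infty+\frac{(b-1)Q}{r}+O(r^{-2}).
\end{equation}
The $1/r$ terms cancel in $p^2-b(b-1)\alpha^2$, which leaves
\begin{equation}
z=z_*+\frac{1-z_*-\beta a_\infty^2/2}{P}+O(r^{-4}).
\end{equation}
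Inserting $N=z/z_*$ in (\ref{eqh}) gives the expansion (\ref{asym}).

\begin{thebibliography}{99}

\bibitem{Bekenstein} J.~D.~Bekenstein, \emph{Nonexistence of baryon number for static black holes}, Phys.\ Rev.\ D {\bf 5} (1972) 1239.

\bibitem{Tasinato} G.~Tasinato, \emph{Cosmic acceleration from Abelian symmetry breaking}, JHEP {\bf 04} (2014) 067.

\bibitem{Heisenberg} L.~Heisenberg, \emph{Generalization of the Proca action}, JCAP {\bf 05} (2014) 015.

\bibitem{HKMT} L.~Heisenberg, R.~Kase, M.~Minamitsuji and S.~Tsujikawa, \emph{Hairy black-hole solutions in generalized Proca theories}, arXiv:1705.09662; \emph{Black holes in vector-tensor theories}, JCAP {\bf 08} (2017) 024 [arXiv:1706.05115].

\bibitem{CFH} C.~Charmousis, P.~G.~S.~Fernandes and M.~Hassaine, \emph{An effective cosmological constant as black hole primary hair}, arXiv:2603.25598.

\bibitem{Fernandes} P.~G.~S.~Fernandes, \emph{Exact analytic rotating black-hole solutions with primary hair}, arXiv:2601.21163.

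\bibitem{Rinaldi} M.~Rinaldi, \emph{Black holes with non-minimal derivative coupling}, Phys.\ Rev.\ D {\bf 86} (2012) 084048.

\bibitem{ACO} A.~Anabal\'on, A.~Cisterna and J.~Oliva, \emph{Asymptotically locally AdS and flat black holes in Horndeski theory}, Phys.\ Rev.\ D {\bf 89} (2014) 084050 [arXiv:1312.3597].

\bibitem{BC} E.~Babichev and C.~Charmousis, \emph{Dressing a black hole with a time-dependent Galileon}, JHEP {\bf 08} (2014) 106.

\bibitem{Minamitsuji} M.~Minamitsuji, \emph{Solutions in the generalized Proca theory with the nonminimal coupling to the Einstein tensor}, Phys.\ Rev.\ D {\bf 94} (2016) 084039 [arXiv:1607.06278].

\bibitem{CNT1} J.~Chagoya, G.~Niz and G.~Tasinato, \emph{Black holes and Abelian symmetry breaking}, Class.\ Quant.\ Grav.\ {\bf 33} (2016) 175007 [arXiv:1602.08697].

\bibitem{Cisterna} A.~Cisterna, M.~Hassaine, J.~Oliva and M.~Rinaldi, \emph{Static and rotating solutions for Vector-Galileon theories}, Phys.\ Rev.\ D {\bf 94} (2016) 104039 [arXiv:1609.03430].

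\bibitem{Fan} Z.-Y.~Fan, \emph{Black holes in vector-tensor theories and their thermodynamics}, arXiv:1709.04392.

\bibitem{BCH} E.~Babichev, C.~Charmousis and M.~Hassaine, \emph{Black holes and solitons in an extended Proca theory}, JHEP {\bf 05} (2017) 114 [arXiv:1703.07676].

\bibitem{CNT2} J.~Chagoya, G.~Niz and G.~Tasinato, \emph{Black holes and neutron stars in vector Galileons}, Class.\ Quant.\ Grav.\ {\bf 34} (2017) 165002 [arXiv:1703.09555].

\bibitem{DeFelice} A.~De~Felice, L.~Heisenberg, R.~Kase, S.~Mukohyama, S.~Tsujikawa and Y.-l.~Zhang, \emph{Cosmology in generalized Proca theories}, JCAP {\bf 06} (2016) 048.

\bibitem{Kase} R.~Kase, M.~Minamitsuji, S.~Tsujikawa and Y.-l.~Zhang, \emph{Black hole perturbations in vector-tensor theories: the odd-mode analysis}, JCAP {\bf 02} (2018) 048 [arXiv:1801.01787].

\end{thebibliography}

\end{document}
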